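# Shadow couplings in every dimension and for any number of marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck and Juillet associate a canonical martingale coupling with two laws on the line in convex order and a lift of the first law. We extend their theorem to Brownian motion in every dimension, to a class of symmetric Markov processes, and to any totally ordered family of target laws. On the line we prove that the shadow martingale of a peacock is unique for every lift. This answers a question left open by Brückerhoff, Huesmann and Juillet. In dimension at least two we determine exactly which lifts always give non-randomized solutions, and we show that uniqueness can fail for the other lifts.

## 1. Introduction

A *lift* of a probability measure $\mu$ is the law $\hat\mu$ of a pair $(U,X_0)$, with $U$ uniform on $[0,1]$ and $X_0\sim\mu$. We write $\operatorname{Law}(Y;A)=\mathbb P(\{Y\in\cdot\}\cap A)$ and $\mu^\alpha=\operatorname{Law}(X_0;U\le\alpha)$.

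Let $\mu,\nu$ be laws on $\mathbb R$ in convex order. Beiglböck and Juillet [BJ, Theorem 1.1] prove that, for each lift, exactly one lifted martingale coupling $(U,X_0,Y)$ has the following equivalent properties:

- it minimizes $\mathbb E[(1-U)\sqrt{1+Y^2}]$;
- it is obtained by stopping Brownian motion at a left barrier;
- it is concentrated on a monotone set;
- for every $\alpha$, $\operatorname{Law}(Y;U\le\alpha)$ is the shadow of $\mu^\alpha$ in $\nu$.

### Best previous results

**On the line.** The left-curtain case was extended to finitely many marginals in [NST] and [BCH2]. Shadows were related to other barrier embeddings in [BH].

The strongest result I know is due to Brückerhoff, Huesmann and Juillet [BHJ]. They consider a *peacock*, that is, a family $(\nu_t)_{t\ge0}$ increasing in convex order. They construct a shadow martingale for every lift. They prove uniqueness for finitely many marginals, and for infinitely many if $\alpha\mapsto\mu^\alpha(f)$ is convex for every increasing convex $f$ [BHJ, Theorem 1.5]. Whether this convexity assumption can be removed is left open in [BHJ, Remark 1.7].

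**Beyond the line.** Rost [R] constructed the shadow of one measure in another for Markov processes. For one target and $U$ independent of $X_0$, embeddings by nested hitting times go back to Heath [H], who built on work of Mokobodzki, and to Fitzsimmons [F1]. Their transient settings do not require symmetry. For one target and Brownian motion in a bounded convex domain, Ghoussoub, Kim and Palmer [GKP] obtain unique optimal hitting times under a twist condition and regularity assumptions.

### What is new

1. On the line, uniqueness holds for **every peacock and every lift** (Theorem 2).
2. Uniqueness and the four characterizations hold in **every dimension**, for every lift and finitely many targets, with no smoothness or support assumptions (Theorem 1(a),(b)).
3. For **any number of targets**, the solution is unique, non-randomized and Markov whenever the lift is regular in the sense defined below (Theorem 1(c)). Every lift is regular if $\mu$ charges no polar set.
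4. For Brownian motion, regularity is necessary for non-randomization, and it cannot be dropped from the uniqueness statement (Theorem 3).

In $\mathbb R^d$, $d\ge2$, one must use the order given by stopping rather than the convex order, because convex-order shadows need not exist. For example, let $\nu$ be uniform on $\{\pm e_1,\pm e_2\}$. Both measures $\frac14(\delta_{e_i}+\delta_{-e_i})$ are candidates for the shadow of $\frac12\delta_0$, and no candidate lies below both.

The proofs use two known ideas: exchanging pieces of paths, as in the stop-go principle of [BCH1], and comparing the minimum and maximum of two solutions, as in [L]. The main new step is in Section 6.2. It extracts a barrier from the conditional expectation of $e^{-\tau_t}$, so it needs no induction over the targets.

## 2. Setting and results

Let $X$ be a conservative Feller process with càdlàg paths on a locally compact, second countable Hausdorff space $E$. Denote its semigroup by $(P_s)$, its laws by $\mathbb P_x$ and its shifts by $\theta_s$. We assume:

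- $P_s$ is strong Feller for $s>0$;
- $P_s$ is symmetric with respect to a Radon measure $\xi$ of full support;
- every nonempty open set is hit with positive probability from every point.

Examples are Brownian motion and isotropic stable processes in $\mathbb R^d$, $d\ge1$.

For Borel $F$, put $D_F=\inf\{s\ge0:X_s\in F\}$ and $T_F=\inf\{s>0:X_s\in F\}$. The set $F$ is *polar* if $\mathbb P_x(T_F<\infty)=0$ for all $x$.

Fix a lift $\hat\mu$ of a law $\mu$ on $E$. A *model* is a filtered probability space, with filtration $(\mathcal G_s)$ satisfying the usual conditions, on which $X$ is a $(\mathcal G_s)$-Markov process with semigroup $(P_s)$, $U$ is $\mathcal G_0$-measurable, and $(U,X_0)\sim\hat\mu$.

Stopping times may live on any model. Two families of stopping times are identified if they have the same joint law with $(U,X)$. A stopping time is *non-randomized* if it is a.s. a function of $(U,X)$.

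Define the occupation measures
$$m_\sigma^\alpha(g)=\mathbb E\Big[\int_0^\sigma g(X_s)\,ds;\ U\le\alpha\Big],\qquad m_\sigma=m^1_\sigma .$$
A finite stopping time $\sigma$ is *efficient* if $m_\sigma$ is finite on compact sets and $m_\sigma\le m_{\sigma'}$ for every finite $\sigma'$ with $X_{\sigma'}\sim X_\sigma$.

For Brownian motion this covers the usual classes of stopping times.

- If $d\ge3$, every finite stopping time is efficient. Indeed $m_\sigma=\mu G-\nu G$, where $G$ is the Green kernel and $X_\sigma\sim\nu$.
- If $d\le2$, then $\sigma$ is efficient whenever $(X_{s\wedge\sigma})_s$ is uniformly integrable. For $0\le g\in C_c^\infty$, choose a Lipschitz $\psi\ge0$ with $\Delta\psi=2g$. Itô's formula and Fatou's lemma give $\nu(\psi)\le\mu(\psi)+m_{\sigma'}(g)$ whenever $X_{\sigma'}\sim\nu$, with equality under uniform integrability.

Let $(\nu_t)_{t\in I}$ be probability measures indexed by a totally ordered set. An *embedding* is a family $(\tau_t)_{t\in I}$ of efficient stopping times with $X_{\tau_t}\sim\nu_t$ and $\tau_i\le\tau_t$ a.s. for $i\le t$. The measure $m_t:=m_{\tau_t}$ does not depend on the embedding.

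**We assume throughout that every finite subfamily of $(\nu_t)$ has an embedding.** For linear Brownian motion this holds if $\mu$ and the $\nu_t$ increase in convex order. For $d\ge3$ it means $\mu G\ge\nu_iG\ge\nu_tG$ for $i\le t$, by [R].

**Definition.** An embedding $\tau$ is a *shadow embedding* if, for all $\alpha\in[0,1]$ and $t\in I$,
$$m^\alpha_{\tau_t}\le m^\alpha_{\sigma_t}\tag{S}$$
for every nondecreasing family $(\sigma_i)_{i\le t}$ of finite stopping times with $\operatorname{Law}(X_{\sigma_i};U\le\alpha)\le\nu_i$ for all $i\le t$.

On the line, (S) is the usual minimality in convex order; see (7) below.

**Definition.** The lift is *regular* if $\mathbb P(X_0\in N,\ U=r(X_0))=0$ for every polar set $N$ and every Borel $r:E\to[0,1]$.

Every lift is regular if $\mu$ charges no polar set, which is automatic for linear Brownian motion. The product lift is regular for every $\mu$.

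For countable $I$, fix a strictly decreasing $\varphi:[0,1]\to[0,\infty)$ and Borel functions $g_t>0$ with $\sum_t m_t(g_t)<\infty$. Put
$$\mathcal C(\tau)=\sum_{t\in I}\mathbb E\Big[\varphi(U)\int_0^{\tau_t}g_t(X_s)\,ds\Big].$$
A *left barrier* is a Borel set $R\subset[0,1]\times E$ such that $(u,x)\in R$ and $v\le u$ imply $(v,x)\in R$.

**Theorem 1.**

**(a)** A shadow embedding exists. If $I$ is countable, the shadow embeddings are exactly the embeddings that minimize $\mathcal C$.

**(b)** Let $I=\{1,\dots,n\}$ and $\tau_0=0$. The shadow embedding is unique. Among embeddings, it is characterized by each of the following properties.

- **(B)** There are Borel functions $r_k:E\to[0,1]$ such that a.s., for all $k$, we have $r_k(X_{\tau_k})\ge U$, and $r_k(X_s)\le U$ for $\tau_{k-1}\le s<\tau_k$.
- **(M)** The law of $(U,X,\tau)$ is carried by a Borel set $\Gamma$ such that, if $(u,\omega,a),(u',\omega',a')\in\Gamma$ and $u<u'$, then $\omega'(a_k')\notin\{\omega(s):a_{k-1}\le s<a_k\}$ for all $k$.

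**(c)** Let the lift be regular and $I$ arbitrary. The shadow embedding is unique and non-randomized, and $(U,X_{\tau_t})_{t\in I}$ is a Markov process. For finite $I$, it is the only embedding of the form
$$\tau_k=\inf\{s\ge\tau_{k-1}:(U,X_s)\in R_k\}\tag{1}$$
with left barriers $R_k$. If $I$ is countable and $J_n\uparrow I$ are finite, the shadow embeddings $\tau^n$ of $(\nu_t)_{t\in J_n}$ satisfy $\tau^n_t\to\tau_t$ in probability for every $t$.

For linear Brownian motion, one target, $\varphi(u)=1-u$ and $g=\frac12(\sqrt{1+y^2})''$, this gives the theorem of [BJ], with monotonicity expressed through paths.

Now let $(\nu_t)_{t\ge0}$ be a peacock on $\mathbb R$ with $\nu_0=\mu$. For $\alpha>0$, the *obstructed shadow* $S^\alpha_t$ [BHJ, Proposition 1.3] is the least element, in convex order, of
$$\{\alpha\operatorname{Law}(M'_t):\ M'\text{ a martingale},\ \alpha\operatorname{Law}(M'_0)=\mu^\alpha,\ \alpha\operatorname{Law}(M'_i)\le\nu_i\text{ for all }i\le t\}.\tag{2}$$
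A *lifted martingale* is a pair $(U,M)$ such that $(U,M_0)\sim\hat\mu$ and $M$ is a martingale in the filtration $\sigma(U,M_i:i\le t)$.

**Theorem 2.** For every peacock and every lift there is exactly one lifted martingale, in the sense of finite-dimensional distributions, such that
$$\operatorname{Law}(M_t;U\le\alpha)=S_t^\alpha\qquad\text{for all }\alpha\in(0,1],\ t\ge0.$$
It is a non-randomized time change of Brownian motion, and $(U,M_t)_t$ is Markov. Among lifted martingales with marginals $(\nu_t)$, it is the only one that minimizes $\mathbb E[(1-U)\sqrt{1+M_t^2}]$ for every $t$.

The martingale parametrizations of [BHJ] are the families $\pi^\alpha=\operatorname{Law}(M;U\le\alpha)$. So Theorem 2 removes the convexity assumption from their uniqueness theorem.

**Theorem 3.** Let $X$ be Brownian motion in $\mathbb R^d$, $d\ge2$.

**(i)** If $\mu$ has a first moment and the lift is not regular, there is a single target whose shadow embedding is randomized.

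**(ii)** There are a lift and a countable family of targets with two shadow embeddings for which $(X_0,(X_{\tau_t})_t)$ has different laws.

## 3. Preliminaries

### 3.1 Randomized stopping times

Let $J$ be countable. A probability kernel $\Lambda$ from a model $\Omega$ to $[0,\infty]^J$ is *causal* if, for each $s$, the law of $a\wedge s=(a_j\wedge s)_j$ under $\Lambda(\omega,da)$ is $\mathcal G_s$-measurable in $\omega$.

Equip $\Omega\times[0,\infty]^J$ with $\mathbb P\otimes\Lambda$ and the usual augmentation of $\mathcal G_s\vee\sigma(a\wedge s)$. The $a_j$ are then stopping times. Causality says that $a\wedge s$ is conditionally independent of $\omega$ given $\mathcal G_s$. Hence martingales remain martingales, and we obtain a new model, called a *causal extension*. We may also adjoin independent variables to $\mathcal G_0$.

Conversely, by the Markov property, the conditional law of a family of stopping times given $(U,X)$ is a causal kernel on the canonical model, the one generated by $(U,X)$.

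Give the causal kernels, modulo null sets, the topology generated by $\Lambda\mapsto\mathbb E\,\Psi(\omega,a)$, where $\Psi$ is bounded, measurable in $\omega$ and continuous in $a$. They form a compact convex set, as in Baxter and Chacon [BC]. Indeed, the probability kernels are weak* compact in the dual of $L^1(\mathbb P;C([0,\infty]^J))$. Causality is the closed condition
$$\mathbb E\big[(H-\mathbb E[H|\mathcal G_s])\,\psi(a\wedge s)\big]=0$$
for bounded $H$ and continuous $\psi$. On the canonical model the topology is metrizable.

We use two elementary facts. First, by truncation, $\sigma\mapsto\mathbb E[\phi(U)\int_0^\sigma g(X_s)ds]$ is lower semicontinuous for Borel $\phi,g\ge0$. Second, for $f\in C_0(E)$ and any stopping time $\sigma$, the strong Markov and Feller properties give
$$\mathbb E\Big[\Big|f(X_\sigma)-\frac1\varepsilon\int_\sigma^{\sigma+\varepsilon}f(X_s)ds\Big|;\sigma<\infty\Big]\le\sup_{s\le\varepsilon}\|P_sf^2-2fP_sf+f^2\|_\infty^{1/2}\xrightarrow[\varepsilon\to0]{}0.\tag{3}$$

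**Lemma 4.** Let $J_n\uparrow I$ be finite sets, and let $\tau^n$ embed $(\nu_t)_{t\in J_n}$. Extend $\tau^n$ to $I$ by $\tau_t^n=\max(\{0\}\cup\{\tau_i^n:i\in J_n,\ i\le t\})$. Then every limit point $\tau$ of $(\tau^n)$ is an embedding.

*Proof.* Pass to a convergent subsequence. Monotonicity in $t$ is a closed condition. Fix $t$. Lower semicontinuity gives $m_{\tau_t}\le m_t$.

For $0\le f\in C_c(E)$, put $\Psi(s)=\varepsilon^{-1}\int_s^{s+\varepsilon}f(X_v)dv$ and $\Psi(\infty)=0$. On $\Omega_f=\{\int_0^\infty f(X_v)dv<\infty\}$, the function $\Psi$ is continuous on $[0,\infty]$.

Off $\Omega_f$ we have $\tau_t<\infty$ a.s., because $m_{\tau_t}(f)<\infty$. Thus $\limsup_n\mathbb P(\tau^n_t\ge L,\ \Omega_f^c)\to0$ as $L\to\infty$. It follows that $\mathbb E\Psi(\tau^n_t)\to\mathbb E\Psi(\tau_t)$.

By (3), $\nu_t(f)=\mathbb E[f(X_{\tau_t});\tau_t<\infty]$. So $\tau_t$ is finite and $X_{\tau_t}\sim\nu_t$. Minimality of $m_t$ gives $m_{\tau_t}=m_t$. ∎

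### 3.2 Potential theory

For $\lambda>0$ put $e^\lambda_F(x)=\mathbb E_xe^{-\lambda T_F}$. Symmetry and the strong Feller property give $P_s(x,\cdot)\ll\xi$. We use the following classical facts; see [BG, Chapters I, II, VI] and [FOT, Chapters 2, 4].

- **(P1)** The function $e_F^\lambda$ is $\lambda$-excessive, hence lower semicontinuous. Two $\lambda$-excessive functions that agree $\xi$-a.e. agree everywhere.
- **(P2)** A Borel set is polar if all its compact subsets are polar.
- **(P3)** The resolvent has a symmetric density $G_\lambda(x,y)$. Each compact $K$ carries a finite equilibrium measure $\kappa$ with $\int G_\lambda(\cdot,y)\kappa(dy)=e_K^\lambda$ and $e_K^\lambda=1$ $\kappa$-a.e. By the domination principle, $\int_FG_\lambda(\cdot,y)\kappa(dy)\le e_F^\lambda$ for every Borel $F$.

**Lemma 5.** If $F$ is not polar and $K$ is compact, then $\sup_x\mathbb E_x\int_0^{D_F}1_K(X_s)ds<\infty$.

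*Proof.* By (P1), $e_F^1$ is positive on a nonempty open set. Since that set is hit with positive probability from every point, $e_F^1$ is positive everywhere. By lower semicontinuity it has a positive lower bound on $K$.

So there are $L,\delta>0$ with $\mathbb P_x(T_F\le L)\ge\delta$ for $x\in K$. Apply the strong Markov property at successive visits to $K$ that are at least $L$ apart. This gives the bound $L/\delta$. ∎

For Brownian motion, the polarity assertion in the next lemma is the theorem of Král and Netuka on strict fine maxima; see [F2]. We include a proof in our setting.

**Lemma 6.** For Borel $r:E\to[0,1]$ there are a countable set $\Xi\subset[0,1]$ and a Borel polar set $N(r)$ such that, for $u\notin\Xi$ and $x\in E$:

1. $T_{\{r\ge u\}}=T_{\{r>u\}}$ $\mathbb P_x$-a.s.;
2. $D_{\{r\ge u\}}=D_{\{r>u\}}$ $\mathbb P_x$-a.s., unless $x\in N(r)$ and $r(x)=u$.

*Proof.* Let $\xi'$ be a finite measure equivalent to $\xi$. The open intervals $\big(\xi'(e^1_{\{r>u\}}),\ \xi'(e^1_{\{r\ge u\}})\big)$ are pairwise disjoint. So they are empty for $u$ outside a countable set $\Xi$, and (P1) gives assertion 1.

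For $\lambda\in\mathbb N$, let
$$N_\lambda=\{x:e^\lambda_{\{r\ge r(x)\}}(x)\le1/3\},\qquad N(r)=\bigcup_\lambda N_\lambda.$$
These sets are Borel. Indeed, if $r(x)\notin\Xi$, the displayed function is the supremum of $e^\lambda_{\{r\ge v\}}(x)$ over rational $v>r(x)$, and only countably many other levels remain.

Let $K\subset N_\lambda$ be compact, with equilibrium measure $\kappa$. By symmetry and (P3),
$$\kappa(K)=\iint G_\lambda\,d\kappa\,d\kappa\le2\int\kappa(dx)\int_{\{r\ge r(x)\}}G_\lambda(x,y)\,\kappa(dy)\le\tfrac23\kappa(K).$$
Thus $\kappa=0$ and $K$ is polar. By (P2), $N(r)$ is polar.

If $r(x)\ne u$, assertion 2 is trivial or follows from assertion 1. If $r(x)=u$ and $x\notin N(r)$, letting $\lambda\to\infty$ gives $\mathbb P_x(T_{\{r\ge u\}}=0)\ge1/3$. This probability is then 1 by Blumenthal's law. By assertion 1, both entrance times vanish. ∎

## 4. Separation and exchange

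**Lemma 7 (separation).** In a model, let $\rho\le\rho'$ be stopping times, $Y$ an $E$-valued random variable and $H$ an event. Suppose that, for every $\alpha\in(0,1)$ and every stopping time $\sigma$ of every causal extension,
$$\operatorname{Law}(X_\sigma;\ \rho\le\sigma<\rho',\ U\le\alpha)\ \perp\ \operatorname{Law}(Y;\ H,\ U>\alpha).$$
Then there is a Borel $r:E\to[0,1]$ such that a.s. $r(X_s)\le U$ for all $s\in[\rho,\rho')$, and $r(Y)\ge U$ on $H$.

*Proof.* Fix $\alpha$ and $n$, and put $Q=\operatorname{Law}(Y;H,U>\alpha)$. Let $\mathcal S$ be the compact convex set of causal kernels for one time $\sigma$ with $\rho\wedge n\le\sigma\le\rho'\wedge n$. For $f\in C_0(E)$ with $0\le f\le1$, put
$$L(\sigma,f)=\mathbb E[(\rho'\wedge n-\sigma)f(X_\sigma);U\le\alpha]+Q(1-f).$$
This function is affine and continuous in each variable. Continuity in $\sigma$ follows from the uniform approximation (3).

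The singularity assumption gives $\inf_fL(\sigma,f)=0$ for each $\sigma$. By the minimax theorem [S], $\inf_f\sup_{\sigma\in\mathcal S} L=0$. Choose $f_j$ with $\sup_\sigma L(\sigma,f_j)\le2^{-j}$.

The Borel set $F=\{f_j\to1\}$ carries $Q$. By Fatou's lemma,
$$\mathbb E[(\rho'\wedge n-\sigma)1_F(X_\sigma);U\le\alpha]=0\qquad(\sigma\in\mathcal S).$$
By the optional section theorem, a.s. on $\{U\le\alpha\}$ the process avoids $F$ during $[\rho\wedge n,\rho'\wedge n)$.

Intersecting over $n$ gives a Borel set $F_\alpha$ that carries $Q$ and is avoided during $[\rho,\rho')$ on $\{U\le\alpha\}$. Take $r(x)=\inf\{\alpha\in\mathbb Q\cap(0,1):x\notin F_\alpha\}$, with $\inf\emptyset=1$. ∎

**Lemma 8 (exchange).** Let $I$ be countable and let the embedding $\tau$ minimize $\mathcal C$. Let $J$ be a final segment of $I$, let $\alpha\in(0,1)$, and let $\sigma$ be a stopping time. Suppose that $A,A'\in\mathcal G_\sigma$ are subsets of $\{\sigma<\infty\}$ of positive probability such that:

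- $\operatorname{Law}(X_\sigma;A)=\operatorname{Law}(X_\sigma;A')$;
- on $A$, we have $U\le\alpha$ and $\tau_t\le\sigma$ for $t\notin J$;
- on $A'$, we have $U>\alpha$ and $\tau_t\ge\sigma$ for $t\in J$.

Then, for $t\in J$,
$$\mathbb E[e^{-(\tau_t-\sigma)^+};A]\ge\mathbb E[e^{-(\tau_t-\sigma)};A'].\tag{4}$$

*Proof.* Put $Y=(X_{\sigma+s})_{s\ge0}$ and $a=((\tau_t-\sigma)^+)_{t\in J}$. By the strong Markov property, $Y$ has the same law on $A$ as on $A'$.

Let $\Lambda(y,\cdot)$ and $\Lambda'(y,\cdot)$ be the conditional laws of $a$ given $Y=y$, under $\mathbb P(\cdot|A)$ and $\mathbb P(\cdot|A')$ respectively. Draw $b=(b_t)_{t\in J}$ from $\Lambda'(Y,\cdot)$ on $A$ and from $\Lambda(Y,\cdot)$ on $A'$. Put $b=\infty$ elsewhere. Then
$$\operatorname{Law}((Y,a,b);A)=\operatorname{Law}((Y,b,a);A').\tag{5}$$

We check that adjoining $\sigma+b$ is causal. For rational $q\ge0$, the variable $a\wedge q$ is $\mathcal G_{\sigma+q}$-measurable. By the strong Markov property at $\sigma+q$, its laws under $\Lambda(Y,\cdot)$ and $\Lambda'(Y,\cdot)$ depend a.s. only on $Y|_{[0,q]}$. So the conditional law of $b\wedge q$ is $\mathcal G_{\sigma+q}$-measurable.

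On $\{s\le\sigma+q\le s+\varepsilon\}$, the variable $(\sigma+b)\wedge s$ is a function of $\sigma$ and $b\wedge q$. These events cover $\{\sigma<s\}$, and on $\{\sigma\ge s\}$ the variable is constant. Its conditional law is therefore $\mathcal G_{s+\varepsilon}$-measurable for every $\varepsilon>0$. This proves causality.

For $t\in J$, define
$$\tilde\tau_t=\tau_t\wedge(\sigma+b_t)\ \text{ on }A,\qquad \tilde\tau_t=\tau_t\vee(\sigma+b_t)\ \text{ on }A'.$$
In all other cases put $\tilde\tau_t=\tau_t$. These are stopping times, since $A\in\mathcal G_\sigma$ and $A'\in\mathcal G_{\tau_t}$ for $t\in J$. They are nondecreasing in $t$, because $b$ is nondecreasing and $\tau_t\le\sigma$ on $A$ for $t\notin J$.

On $A\cap\{b_t<a_t\}$ we remove the piece $Y|_{[b_t,a_t)}$. On $A'\cap\{a_t<b_t\}$ we add the piece $Y|_{[a_t,b_t)}$. In both cases the endpoint changes from $Y_{a_t}$ to $Y_{b_t}$. By (5), these changes cancel in both the stopped law and the occupation measure. Thus $\tilde\tau$ is an embedding.

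Let $\Delta$ be the sum over $t\in J$ of the integrals of $g_t(Y_s)$ over the removed or added pieces. By (5), $\mathbb E[\Delta;A]=\mathbb E[\Delta;A']<\infty$. Therefore
$$0\le\mathcal C(\tilde\tau)-\mathcal C(\tau)=\mathbb E[(\varphi(U)-\varphi(\alpha))\Delta;A']-\mathbb E[(\varphi(U)-\varphi(\alpha))\Delta;A].$$
Since $\varphi$ is strictly decreasing, $\Delta=0$ a.s. on $A'$. Since $g_t>0$, this means $b_t\le a_t$ on $A'$. Hence
$$\mathbb E[e^{-a_t};A]=\mathbb E[e^{-b_t};A']\ge\mathbb E[e^{-a_t};A'].\qquad∎$$

**Thinning.** Suppose that $B,B'\in\mathcal G_\sigma$ and that $\operatorname{Law}(X_\sigma;B)$ and $\operatorname{Law}(X_\sigma;B')$ are not mutually singular. Let $p,p'$ be the densities of their infimum with respect to each of them. Adjoin an independent uniform variable $V$ to $\mathcal G_0$. Then $A=B\cap\{V\le p(X_\sigma)\}$ and $A'=B'\cap\{V\le p'(X_\sigma)\}$ have positive probability and satisfy the first condition of Lemma 8.

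## 5. Finitely many targets

Let $I=\{1,\dots,n\}$.

**Step 1: a minimizer exists, and every minimizer satisfies (B).** Existence follows from compactness, Lemma 4 and lower semicontinuity.

Let $\tau$ be a minimizer. We verify the hypothesis of Lemma 7 with $\rho=\tau_{k-1}$, $\rho'=\tau_k$, $Y=X_{\tau_k}$ and $H=\Omega$. Suppose it fails for some $\alpha$ and $\sigma$. Redefine $\sigma=\tau_k$ on $\{U>\alpha\}$, and thin the events
$$\{\tau_{k-1}\le\sigma<\tau_k,\ U\le\alpha\}\quad\text{and}\quad\{U>\alpha\}.$$
Lemma 8 applies with $J=\{k,\dots,n\}$. For $t=k$, the left side of (4) is less than $\mathbb P(A)$, while the right side equals $\mathbb P(A')=\mathbb P(A)$. This is a contradiction, so Lemma 7 gives (B).

**Step 2: (B) implies (M), and (M) implies the following property.**

**(F)** For every $\alpha\in(0,1)$ there are Borel sets $F_k$ such that a.s. $X_{\tau_k}\in F_k$ on $\{U>\alpha\}$, and $X$ avoids $F_k$ during $[\tau_{k-1},\tau_k)$ on $\{U\le\alpha\}$.

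Given (B), take for $\Gamma$ a Borel set of full measure on which its inequalities hold. Given (M), the analytic set $\{\omega'(a'_k):(u',\omega',a')\in\Gamma,\ u'>\alpha\}$ carries $\operatorname{Law}(X_{\tau_k};U>\alpha)$. Take for $F_k$ a Borel subset that still carries this measure.

**Step 3: (F) implies (S).** Discarding later indices, we may assume $t=n$. The case $\alpha=0$ is trivial, and the case $\alpha=1$ is efficiency.

Let $0<\alpha<1$, and let $(\sigma_k)$ be a competitor in (S), with $\sigma_0=0$. Put
$$\eta_k=\operatorname{Law}(X_{\tau_k};U\le\alpha),\qquad\eta_k'=\operatorname{Law}(X_{\sigma_k};U\le\alpha).$$
By (F), $\eta_k=\nu_k\ge\eta'_k$ outside $F_k$.

Let $j$ be the largest index for which $F_j$ is polar, or $j=0$ if there is none. We claim that
$$\eta'_j=\eta_j\quad\text{and}\quad m^\alpha_{\sigma_j}\ge m^\alpha_{\tau_j}.$$
This is clear if $j=0$. Otherwise put $F=F_1\cap\dots\cap F_j$.

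- On $\{U>\alpha\}$, polarity forces $\tau_j=0$, and hence $X_0\in F$. So $\eta_j=\nu_j\ge\eta_j'$ outside $F$.
- On $\{U\le\alpha,\ X_0\in F\}$, (F) gives successively $\tau_1=\dots=\tau_j=0$. Since $F$ is polar, $\eta_j=\eta_0\ge\eta'_j$ on $F$.

The two measures have equal mass, so they are equal. It follows that $\sigma_j1_{\{U\le\alpha\}}$ embeds $\nu_j$. Efficiency gives $m^\alpha_{\sigma_j}\ge m_j=m^\alpha_{\tau_j}$, proving the claim.

For $k>j$, let $\Phi_k$ be the time needed to enter $F_k,\dots,F_n$ in this order:
$$\Phi_{n+1}=0,\qquad\Phi_k=D_{F_k}+\Phi_{k+1}\circ\theta_{D_{F_k}}.$$
The map $s\mapsto s+\Phi_k\circ\theta_s$ is nondecreasing, and it is constant on $[0,D_{F_k}]$.

Let $g\ge0$ be bounded and Borel with compact support. Put $h_k(x)=\mathbb E_x\int_0^{\Phi_k}g(X_s)ds$. These functions are bounded by Lemma 5. They satisfy $h_k\ge h_{k+1}$, with equality on $F_k$. The strong Markov property gives
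$$\eta'_{k-1}(h_k)\le m^\alpha_{\sigma_k}(g)-m^\alpha_{\sigma_{k-1}}(g)+\eta_k'(h_k).$$
Summing over $k>j$,
$$m^\alpha_{\sigma_n}(g)\ge m^\alpha_{\sigma_j}(g)+\eta'_j(h_{j+1})-\sum_{k>j}\eta'_k(h_k-h_{k+1}).$$
By (F), both displays hold with equality for $\tau$ and $\eta$.

The function $h_k-h_{k+1}$ is nonnegative and vanishes on $F_k$. Hence $\eta_k'(h_k-h_{k+1})\le\eta_k(h_k-h_{k+1})$. Together with the claim, this gives $m^\alpha_{\sigma_n}(g)\ge m^\alpha_{\tau_n}(g)$.

**Step 4: (S) implies optimality.** For any countable $I$,
$$\mathcal C(\tau)=\sum_t\int_0^\infty m_{\tau_t}^{\alpha(c)}(g_t)\,dc,\qquad\alpha(c)=\operatorname{Leb}\{\varphi>c\}.\tag{6}$$
Every embedding is a competitor in (S), so shadow embeddings minimize $\mathcal C$. Thus optimality, (B), (M), (F) and (S) are equivalent.

**Step 5: uniqueness.** The fair mixture of two minimizers is a minimizer. So both satisfy (B) with the same functions $r_k$. Put $N=\bigcup_kN(r_k)$, and let $\tau$ be either minimizer.

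By (B), the increment $\tau_k-\tau_{k-1}$ lies between $D_{\{r_k\ge U\}}\circ\theta_{\tau_{k-1}}$ and $D_{\{r_k>U\}}\circ\theta_{\tau_{k-1}}$. If it is positive, it also lies between the corresponding times $T$. Since $U$ has no atoms, Lemma 6 and the strong Markov property give a.s.
$$\tau_k-\tau_{k-1}=\begin{cases}D_{\{r_k\ge U\}}\circ\theta_{\tau_{k-1}}&\text{if }X_{\tau_{k-1}}\notin N\text{ or }r_k(X_{\tau_{k-1}})\ne U,\\ T_{\{r_k\ge U\}}\circ\theta_{\tau_{k-1}}&\text{if }\tau_k>\tau_{k-1}.\end{cases}$$

Because $N$ is polar, $X_{\tau_{k-1}}\in N$ forces $\tau_{k-1}=0$. So $\tau$ is a fixed function of $(U,X)$ and the indicators of the events $\{\tau_k=0,\ X_0\in N\}$. These events decrease in $k$ and belong to $\mathcal G_0$. Their joint law with $(U,X)$ is therefore determined by the functions $p_k=\mathbb P(\tau_k=0\mid U,X_0)$ on $\{X_0\in N\}$.

Put $\bar r_k=\min_{i\le k}r_i$. By (B), $p_k=1$ if $U<\bar r_k(X_0)$, and $p_k=0$ if $U>\bar r_k(X_0)$. By polarity,
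$$\operatorname{Law}(X_0;\ \tau_k=0,\ X_0\in N)=\nu_k|_N.$$
This determines $\mathbb E[p_k\mid X_0]$ on $\{X_0\in N\}$. It therefore determines the one remaining value of $p_k$, at $U=\bar r_k(X_0)$, wherever that value has positive conditional probability. This proves Theorem 1(b).

**Step 6: barriers for regular lifts.** If the lift is regular, the first case in Step 5 holds a.s. This is (1), with $R_k=\{(u,x):u\le r_k(x)\}$.

Conversely, let an embedding satisfy (1). Put
$$R_{k,\alpha}=\{x:(\alpha,x)\in R_k\},\qquad F_k=\{x:\mathbb P_x(D_{R_{k,\alpha}}=0)=1\}.$$
The set $F_k$ is Borel by (P1).

On $\{U>\alpha\}$ we have $D_{R_{k,\alpha}}\circ\theta_{\tau_k}=0$, so $X_{\tau_k}\in F_k$ a.s. On $\{U\le\alpha\}$ the process avoids $R_{k,\alpha}$ during $[\tau_{k-1},\tau_k)$. By the section theorem and the strong Markov property, it also avoids $F_k$ during this interval. So (F) holds, and $\tau$ is the shadow embedding.

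## 6. Infinitely many targets

In Sections 6.1–6.3 the set $I$ is countable.

### 6.1 Existence and optimality

Let $J_n\uparrow I$ be finite, with shadow embeddings $\tau^n$. Let $\tau^*$ be a limit point. It is an embedding by Lemma 4.

A competitor in (S) restricts to a competitor on $J_n$. So $m^\alpha_{\tau^n_t}\le m^\alpha_{\sigma_t}$ as soon as $t\in J_n$. By lower semicontinuity, $\tau^*$ is a shadow embedding.

By (6), shadow embeddings are minimizers. Conversely, let $\tau$ be a minimizer. Then $m^\alpha_{\tau_t}\ge m^\alpha_{\tau^*_t}$ for all $\alpha$ and $t$. By (6), their integrals of $g_t$ agree for a dense set of $\alpha$, and hence for all $\alpha$ by continuity. Since $g_t>0$, the measures agree. So $\tau$ is a shadow embedding.

### 6.2 Uniqueness and non-randomization

**Proposition 9.** Let the lift be regular, and let $\tau$ be a shadow embedding on any model. Then, for each $t$, $\mathbb E[e^{-\tau_t}\mid\mathcal G_0]$ is a.s. a function of $(U,X_0)$.

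*Proof.* Take a càdlàg version of
$$Z_s=e^s\,\mathbb E[e^{-\tau_t}\mid\mathcal G_s].$$
Fix $c\in(0,1)$ and put $\rho_c=\inf\{s\ge0:Z_s\ge c\}$. Since $Z_{\tau_t}=1$, we have $\rho_c\le\tau_t$. By right-continuity, $\rho_c>0$ on $\{Z_0<c\}$.

We verify the hypothesis of Lemma 7 with $\rho=0$, $\rho'=\rho_c$, $Y=X_0$ and $H=\{Z_0\ge c\}$. Suppose it fails for some $\alpha$ and $\sigma$. Redefine $\sigma=0$ on $\{U>\alpha\}$, and thin the events
$$\{\sigma<\rho_c,\ U\le\alpha\}\quad\text{and}\quad\{Z_0\ge c,\ U>\alpha\}.$$
We obtain events $A,A'$ as in Lemma 8, with $J=I$. The extensions preserve martingales, so optional stopping gives
$$\mathbb E[e^{-(\tau_t-\sigma)};A]=\mathbb E[Z_\sigma;A]<c\,\mathbb P(A)=c\,\mathbb P(A')\le\mathbb E[Z_0;A']=\mathbb E[e^{-\tau_t};A'].$$
This contradicts (4).

Lemma 7 now gives a Borel function $r$ such that $r(X_0)\ge U$ on $\{Z_0\ge c\}$, and $r(X_s)\le U$ for $s<\rho_c$.

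On $\{Z_0<c\}$ we thus have $D_{\{r>U\}}>0$. By Lemma 6 and regularity, $D_{\{r\ge U\}}=D_{\{r>U\}}$ a.s. So $r(X_0)<U$ on this event. Consequently
$$\{Z_0\ge c\}=\{r(X_0)\ge U\}\quad\text{a.s.}$$
Letting $c$ run through the rationals in $(0,1)$ proves the proposition. ∎

Let the lift be regular, and let $\tau',\tau''$ be shadow embeddings. Realize them conditionally independently given $(U,X)$; the product of their kernels is causal. Adjoin an independent fair coin $\chi$ to $\mathcal G_0$. Put
$$\tau_t=\tau'_t\wedge\tau''_t\ \text{ if }\chi=0,\qquad\tau_t=\tau'_t\vee\tau''_t\ \text{ if }\chi=1.$$

This family is nondecreasing. For each $t$, the law of $(U,X,\tau_t)$ is the average of the laws of $(U,X,\tau'_t)$ and $(U,X,\tau''_t)$. So $\tau$ is a shadow embedding.

By Proposition 9, $\mathbb E[e^{-\tau_t}\mid\mathcal G_0]$ is independent of $\chi$. Hence
$$\mathbb E\,e^{-(\tau'_t\wedge\tau''_t)}=\mathbb E\,e^{-(\tau'_t\vee\tau''_t)},$$
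and so $\tau'_t=\tau''_t$ a.s. This proves uniqueness. Applied to two conditionally independent copies of one shadow embedding, it also proves non-randomization.

### 6.3 Convergence and the Markov property

Let the lift be regular. By Sections 6.1 and 6.2, the only limit point of $(\tau^n)$ is the non-randomized shadow embedding $\tau$. Testing against $\Psi(\omega,a)=|e^{-a_t}-e^{-\tau_t(\omega)}|$ gives $\tau^n_t\to\tau_t$ in probability.

Fix $t$. Put $Y=(X_{\tau_t+s})_{s\ge0}$ and $a=(\tau_i-\tau_t)_{i>t}$. Replace $a$ by a fresh sample $b$ from its conditional law given $(U,Y)$. This is causal, by the argument in Lemma 8.

The law of $(U,Y,a)$ is unchanged. Hence all stopped laws and all measures $m^\alpha_{\tau_i}$ are unchanged, and the new family is a shadow embedding. By Section 6.2, $b=a$ a.s.

Since $a$ and $b$ are conditionally independent given $(U,Y)$, the variable $a$ is a function of $(U,Y)$. The strong Markov property at $\tau_t$ now shows that $(U,X_{\tau_t})_t$ is Markov.

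### 6.4 Arbitrary index sets

Let $K_l$ be compact sets whose interiors increase to $E$. Put
$$v(t)=\sum_l2^{-l}\arctan m_t(K_l).$$
The measures $m_t$ are totally ordered. So $v(i)\le v(t)$ implies $m_i\le m_t$, and it implies $\tau_i\le\tau_t$ a.s. in any embedding.

Choose a countable $I_0\subset I$ such that for each $t$ there are $i_n\in I_0$ with $v(i_n)\downarrow v(t)$, allowing constant sequences. This is possible because a subset of $\mathbb R$ is separable and has only countably many points isolated from the right. Then $m_{i_n}\downarrow m_t$ on compact sets.

Every embedding indexed by a set containing $I_0\cup\{t\}$ therefore satisfies $\tau_t=\lim_n\tau_{i_n}$ a.s. Such embeddings exist by Lemma 4, so right-continuity of $X$ gives $\nu_{i_n}\to\nu_t$ weakly. Hence the same limit formula extends every $I_0$-embedding uniquely to an $I$-embedding.

Extend a shadow embedding $\tau$ on $I_0$ in this way. Let $\tau'$ be a shadow embedding on a countable $I'\supset I_0$. Each is a competitor for the other, so $m^\alpha_{\tau_i}=m^\alpha_{\tau'_i}$ for $i\in I_0$. Taking limits gives equality on $I'$.

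Thus $\tau$ is a shadow embedding on every countable $I'\supset I_0$. Taking $I'=I_0\cup\{t\}$ proves (S) on $I$.

Any other shadow embedding on $I$ has the same occupation measures $m^\alpha_{\tau_t}$, and so restricts to a shadow embedding on $I_0$. The remaining assertions therefore follow from the countable case. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $X$ be linear Brownian motion and $I=(0,\infty)$. Only the empty set is polar, so every lift is regular.

Call $\sigma$ uniformly integrable if $(X_{s\wedge\sigma})_s$ is. For such $\sigma$, with $\eta=\operatorname{Law}(X_\sigma;U\le\alpha)$, Tanaka's formula gives
$$m^\alpha_\sigma(dy)=\Big(\int|x-y|\,(\eta-\mu^\alpha)(dx)\Big)dy.\tag{7}$$
So the order between these occupation measures is the convex order between the stopped laws.

**Lifted martingales give embeddings.** On finitely many times, a lifted martingale can be realized as $(U,(X_{\sigma_t}))$ with uniformly integrable $\sigma_t$, by successive Skorokhod embeddings of its conditional laws. In particular the standing assumption holds, by Strassen's theorem. On a countable set of times, apply Lemma 4 to the marginals of the martingale. The finite-dimensional laws pass to the limit, because paths are continuous and the limiting times are finite.

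**Embeddings give lifted martingales.** Let $\tau$ be an embedding of a peacock, and put $\psi(y)=\sqrt{1+y^2}$. Since $m_t$ is also the occupation measure of a uniformly integrable time,
$$\mathbb E\psi(X_{\tau_t\wedge n})\to\mu(\psi)+m_t(\psi''/2)=\nu_t(\psi).$$
By Scheffé's lemma, $\tau_t$ is uniformly integrable. So $(U,(X_{\tau_t}))$ is a lifted martingale.

**Existence.** Let $\tau$ be the shadow embedding and $M_t=X_{\tau_t}$. Then $\operatorname{Law}(M_t;U\le\alpha)$ belongs to the set (2).

Given $M'$ as in (2), form the lifted martingale that follows $M'$ up to time $t$ on $\{U\le\alpha\}$ and is constant elsewhere. Its Brownian realization on $I_0\cup\{t\}$ is a competitor in (S). By (7), $\operatorname{Law}(M_t;U\le\alpha)$ lies below $\alpha\operatorname{Law}(M_t')$ in convex order. Therefore it equals $S^\alpha_t$.

**Uniqueness.** Take any lifted martingale with these shadows, and realize it on a countable $I'\supset I_0$. By (7), it has the same measures $m^\alpha_{\tau_t}$ as $\tau$. It is therefore a shadow embedding on $I'$, and it equals $\tau$ by Theorem 1(c). Since $I'$ is arbitrary, all finite-dimensional distributions agree.

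Non-randomization and the Markov property also follow from Theorem 1(c).

**Optimality.** For any lifted martingale $\tilde M$ with marginals $(\nu_t)$,
$$\mathbb E[(1-U)\psi(\tilde M_t)]=\int_0^1\mathbb E[\psi(\tilde M_t);U\le\alpha]\,d\alpha\ge\int_0^1S^\alpha_t(\psi)\,d\alpha.$$
Both integrands are continuous in $\alpha$, and $\psi$ is strictly convex. So equality holds exactly when $\operatorname{Law}(\tilde M_t;U\le\alpha)=S_t^\alpha$ for all $\alpha$. ∎

## 8. Proof of Theorem 3

**(i)** Choose a polar set $N$ and a Borel function $r$ with $\mathbb P(X_0\in N,\ U=r(X_0))>0$. Define $\sigma$ as follows:

- $\sigma=1$ on $\{X_0\in N,\ U>r(X_0)\}$;
- $\sigma$ is an independent fair choice from $\{0,1\}$ on $\{X_0\in N,\ U=r(X_0)\}$;
- $\sigma=0$ elsewhere.

This bounded time is efficient. Let $\tau$ be the shadow embedding of $\nu=\operatorname{Law}(X_\sigma)$. By polarity, $\operatorname{Law}(X_0;\tau=0,X_0\in N)=\nu|_N$. Hence, for $\mu$-a.e. $x\in N$,
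$$\mathbb P(\tau=0\mid X_0=x)=\mathbb P(U<r(x)\mid X_0=x)+\tfrac12\mathbb P(U=r(x)\mid X_0=x).$$
For a set of $x$ of positive measure, this number lies strictly inside a jump of the conditional distribution function of $U$.

By (B), $\{U<r_1(X_0)\}\subset\{\tau=0\}\subset\{U\le r_1(X_0)\}$ a.s. If $\tau$ were non-randomized, Blumenthal's law would show that $\{\tau=0\}$ is determined by $(U,X_0)$. The left side above would then be $\mathbb P(U<r_1(x)\mid X_0=x)$ or $\mathbb P(U\le r_1(x)\mid X_0=x)$. Neither lies strictly inside a jump, so $\tau$ is randomized.

**(ii)** Let $K$ be an uncountable compact polar set, for instance a sufficiently thin Cantor set. Choose a Borel injection $u\mapsto x_u$ of $[0,1]$ into $K$, and a vector $e$ with $K\cap(K+e)=\emptyset$.

Put $X_0=x_U+\zeta$, where $\zeta$ is uniform on $\{0,e\}$ and independent of $U$. Both $U$ and $\zeta$ are functions of $X_0$. The law $\mu$ is carried by the polar set $N=K\cup(K+e)$.

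Let $p_z$ be the standard Gaussian density centred at $z$, and put $w=p_0\wedge p_e$. For $z\in\{0,e\}$, define $\sigma^z$ as follows. If $\zeta=z$, then at time 1 continue until time 2 with probability $(w/p_z)(X_1-x_U)$. In all other cases stop at time 1.

Given $U$, the variable $X_{\sigma^z}-x_U$ has density $\frac12(p_0+p_e-w+P_1w)$, which does not depend on $z$. Hence the two families
$$\tau^z_t=\sigma^z1_{\{U\le t\}},\qquad t\in I=\mathbb Q\cap(0,1],$$
are embeddings of the same targets $(\nu_t)$.

For any embedding $\tau$ of these targets, polarity gives
$$\operatorname{Law}(X_0;\tau_t=0)=\nu_t|_N=\operatorname{Law}(X_0;U>t).$$
Since $U$ is a function of $X_0$, this forces $\{\tau_t=0\}=\{U>t\}$ a.s. Thus $m^\alpha_{\tau_i}=m_i$ for $i\le\alpha$. For $\alpha>0$ it follows that
$$m^\alpha_{\tau_t}\ge\sup_{i\in I,\ i\le\alpha\wedge t}m_i=m^\alpha_{\tau^z_t}.$$
By (6) and Theorem 1(a), both $\tau^0$ and $\tau^e$ are shadow embeddings.

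Finally, $\mathbb E[\,|X_{\tau^z_1}-X_0|^2\mid\zeta=0]$ exceeds $d$ for $z=0$ and equals $d$ for $z=e$. So the two laws of $(X_0,X_{\tau_1})$ differ. ∎

## References

- **[BC]** J. R. Baxter, R. V. Chacon, *Compactness of stopping times*, Z. Wahrsch. Verw. Gebiete 40 (1977).
- **[BCH1]** M. Beiglböck, A. M. G. Cox, M. Huesmann, *Optimal transport and Skorokhod embedding*, Invent. Math. 208 (2017).
- **[BCH2]** M. Beiglböck, A. M. G. Cox, M. Huesmann, *The geometry of multi-marginal Skorokhod embedding*, arXiv:1705.09505.
- **[BG]** R. M. Blumenthal, R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
- **[BH]** M. Brückerhoff, M. Huesmann, *Shadows and barriers*, arXiv:2103.03620.
- **[BHJ]** M. Brückerhoff, M. Huesmann, N. Juillet, *Shadow martingales – a stochastic mass transport approach to the peacock problem*, Electron. J. Probab. 27 (2022); arXiv:2006.10478.
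- **[BJ]** M. Beiglböck, N. Juillet, *Shadow couplings*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1609.03340. Numbering refers to the 2016 preprint.
- **[F1]** P. J. Fitzsimmons, *Skorokhod embedding by randomized hitting times*, Seminar on Stochastic Processes 1990, Birkhäuser, 1991.
- **[F2]** P. J. Fitzsimmons, *Strict fine maxima*, Electron. Commun. Probab. 5 (2000), 91–94.
- **[FOT]** M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- **[GKP]** N. Ghoussoub, Y.-H. Kim, A. Z. Palmer, *A solution to the Monge transport problem for Brownian martingales*, arXiv:1903.00527.
- **[H]** D. Heath, *Skorokhod stopping via potential theory*, Séminaire de Probabilités VIII, Springer, 1974.
- **[L]** R. M. Loynes, *Stopping times on Brownian motion: some properties of Root's construction*, Z. Wahrsch. Verw. Gebiete 16 (1970).
- **[NST]** M. Nutz, F. Stebegg, X. Tan, *Multiperiod martingale transport*, Stochastic Process. Appl. 130 (2020).
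- **[R]** H. Rost, *The stopping distributions of a Markov process*, Invent. Math. 14 (1971).
- **[S]** M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).
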